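# Spontaneous Polarization and Spin Distribution of the Kondo Problem Associated with the Six-Vertex Model of Arbitrary Spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a spin $\frac n2$ line inserted in the anti-ferroelectric spin $\frac k2$ vertex model, $1\le n\le k$, in the vertex operator formulation. Fukushima and Kojima treated $k=2$, $n=1$. We obtain the spontaneous polarization for all $k$, $n$ and all boundary conditions. In their case it is a single infinite product, which corrects their formula at order $q^4$. We also determine the whole distribution of the impurity spin. The traces of vertex operators satisfy a difference equation of order $k$, which we solve by a finite recursion involving only the characters and one explicit series.

## 1 Introduction

In 1973 Baxter [1] found the spontaneous staggered polarization of the six-vertex model,
$$\frac{(q^2;q^2)_\infty^2}{(-q^2;q^2)_\infty^2},\qquad (z;p)_\infty=\prod_{i\ge0}(1-p^iz).\tag{1}$$
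The Kyoto school expressed the correlation functions of this model and of its spin $\frac k2$ analogue as traces of vertex operators [2, 3]. Date, Jimbo, Miki and Okado [4] obtained the polarization of the pure spin $\frac k2$ model from the level $k$ characters. Free fields give integral formulae for $k=2$ [5, 6] and multiple integrals for general $k$ [7]. Fukushima and Kojima [8] applied free fields to a spin $\frac12$ line in the spin $1$ model.

For $k=1$, Boos, Jimbo, Miwa, Smirnov and Takeyama removed the multiple integrals by solving the reduced $q$-KZ equation [9]. Their fermionic basis [10] gives a factorization on finite cylinders with arbitrary spins, in terms of a function defined through eigenvalues of transfer matrices [11]. Fusion of spin $\frac12$ lines was applied to chains of low spin in [12, 13, 14].

Here we evaluate the infinite volume traces for the $k$-channel Kondo problem
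$$\cdots\otimes\mathbb C^{k+1}\otimes\mathbb C^{k+1}\otimes\mathbb C^{n+1}\otimes\mathbb C^{k+1}\otimes\mathbb C^{k+1}\otimes\cdots,\qquad 1\le n\le k .$$
The case $n=k$ is the pure model. In the case of [8] the polarization turns out to be
$$P_0-P_1=-\frac{(q^2;q^2)_\infty^2}{(-q^4;q^4)_\infty}.\tag{2}$$

The polarization is obtained by extending the weight counting of [4]. For $n\ge2$ it does not determine the distribution. For that we use the absence of vertex operators of spin $\frac{k+1}2$ at level $k$, which gives an equation of order $k$. The twist $a$, the adjoint monodromy matrix and the residues of the $Q$-operator used in solving it are modelled on [10, 11].

Section 2 states the problem and the result. Section 3 contains the proofs.

## 2 Problem and Result

This section fixes the notation and states the main result.

### 2.1 Quantum affine algebra and R-matrix

We use the conventions of [2, 8]. Fix $-1<q<0$ and put
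$$x=-q,\qquad r=k+2,\qquad [z]=z-z^{-1}.$$
Let $U=U_q'(\widehat{sl}_2)$, with $\Delta(e_i)=e_i\otimes1+t_i\otimes e_i$ and $\Delta(f_i)=f_i\otimes t_i^{-1}+1\otimes f_i$. Put $\lambda_m=(k-m)\Lambda_0+m\Lambda_1$ for $0\le m\le k$. Let $D$ be the principal degree on $V(\lambda_m)$, and $h=h_1-\frac k2$. For $a=e^\theta$ set
$$Z_m=\operatorname{tr}_{V(\lambda_m)}q^{2D},\qquad \chi_m=Z_m^{-1}\operatorname{tr}_{V(\lambda_m)}(q^{2D}a^h),\qquad \chi=\operatorname{diag}(\chi_0,\dots,\chi_k).$$
The value $a=1$ always means $\theta=0$.

The principal evaluation module $V^{(n)}_\zeta$ has a basis $v_\epsilon$ of weight $n-2\epsilon$, $0\le\epsilon\le n$. We write $V=V^{(1)}$. With $P$ the permutation, its R-matrix is
$$R(z)=\begin{pmatrix}[qz]&&&\\&[z]&[q]&\\&[q]&[z]&\\&&&[qz]\end{pmatrix},\qquad \check R(z)=\frac{PR(z)}{[qz]}.\tag{3}$$
Let $s=v_0\otimes v_1-v_1\otimes v_0$, with transpose $s^*$. Then $R(1)=[q]P$ and $R(q^{-1})=-[q]ss^*$.

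The form $s^*$ is $U$-linear on $V_\zeta\otimes V_{q\zeta}$. Hence the symmetric tensors $S^n\subset V_\zeta\otimes V_{q\zeta}\otimes\cdots\otimes V_{q^{n-1}\zeta}$ form a submodule. It is the spin $\frac n2$ evaluation module whose parameter has square $q^{n-1}\zeta^2$.

### 2.2 Vertex Operators and Lattice Model

Let $A=(\delta_{|l-m|,1})_{0\le l,m\le k}$. Define the Chebyshev polynomials by $u_0=1$, $u_1(t)=t$, $u_{i+1}=tu_i-u_{i-1}$. Then $u_{k+1}(A)=0$, and $u_k(A)$ is the permutation $m\mapsto k-m$.

The vertex operators and their duals are the intertwiners
$$\Phi^l_m(\zeta):V(\lambda_m)\to V(\lambda_l)\otimes V^{(n)}_\zeta,\qquad \Phi^{m*}_l(\zeta):V(\lambda_l)\otimes V^{(n)}_\zeta\to V(\lambda_m),$$
with targets completed in $D$. We use two known facts [3, 15, 16].

**(V1)** For $0\le n\le k+1$, each of these two spaces of intertwiners has dimension $u_n(A)_{lm}\in\{0,1\}$.

**(V2)** For $n=1$, the matrix elements of $\Phi(\zeta_1)\Phi(\zeta_2)$ converge for $|\zeta_2/\zeta_1|<x^{-k-1}$. The operator $\check R(\zeta_1/\zeta_2)\Phi(\zeta_1)\Phi(\zeta_2)$ is a linear combination of the products $\Phi(\zeta_2)\Phi(\zeta_1)$. The coefficients are meromorphic and satisfy the Yang–Baxter and inversion relations.

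The radius in (V2) is read from the $q$-KZ equation in $z=(\zeta_2/\zeta_1)^2$. Its step is $q^{2r}$, and its coefficient is $R^+(q^{2r}z)$ times a constant invertible matrix. By [3, (3.9), (3.10)], $R^+(z)^{-1}$ is holomorphic for $|z|<q^2$.

The boundary conditions of the model are the pairs $(\lambda_l,\lambda_m)$ with $u_n(A)_{lm}=1$. The probability that the central edge of the impurity line has the value $\epsilon$ is
$$P^{(l,m)}_\epsilon=\frac{\operatorname{tr}_{V(\lambda_m)}\big(q^{2D}\Phi^{m*}_{l,\epsilon}(\zeta)\Phi^l_{m,\epsilon}(\zeta)\big)}{\sum_{\epsilon'}\operatorname{tr}_{V(\lambda_m)}\big(q^{2D}\Phi^{m*}_{l,\epsilon'}(\zeta)\Phi^l_{m,\epsilon'}(\zeta)\big)}.\tag{4}$$
As in [2, 8], the passage from the lattice to (4) rests on the corner transfer matrix argument. We take (4) as the definition of the problem, and all our statements concern these traces.

We also need $N$ adjacent lines of spin $\frac12$. From now on $\Phi$ has spin $\frac12$ unless stated otherwise, and is normalized by $\sum_\epsilon\Phi^*_\epsilon\Phi_\epsilon=1$ (see Lemma 1). For a path $\gamma=(l=m_0,m_1,\dots,m_N=m)$ in $\{0,\dots,k\}$ with steps $\pm1$, put
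$$\Phi_\gamma=\Phi^{m_0}_{m_1}(\zeta_1)\cdots\Phi^{m_{N-1}}_{m_N}(\zeta_N).$$
Let $\Phi^*_\gamma$ be the product of the duals in the opposite order. Define $G^{lm}_N\in\operatorname{End}(V^{\otimes N})$ by
$$G^{lm}_N(\zeta_1,\dots,\zeta_N)_{\epsilon,\epsilon'}=Z_m^{-1}\sum_\gamma\operatorname{tr}_{V(\lambda_m)}\big(q^{2D}\Phi^*_{\gamma,\epsilon'}\,a^h\,\Phi_{\gamma,\epsilon}\big).\tag{5}$$
We regard $G_N$ as a matrix in $(l,m)$, so that $G_0=\chi$. Let $A_L$ and $A_R$ be left and right multiplication by $A$, and $\sigma=u_k(A_L)u_k(A_R)$.

The result involves the following series:
$$\Pi_m=\frac{\sum_{i\in\mathbb Z}(m+1+ri-\frac r2)\,q^{ri(i-1)+2(m+1)i}}{(q^{2m+2};q^{2r})_\infty(q^{2r-2m-2};q^{2r})_\infty(q^{2r};q^{2r})_\infty},\tag{6}$$
$$\omega(z|a)=\sum_{\nu\in\mathbb Z}\frac{\mathcal E(y_\nu)}{2[y_\nu]}\left(\frac{1+\sigma y_\nu^r}{1-\sigma y_\nu^r}-\operatorname{sgn}\nu\right)z^{2\nu},\qquad y_\nu=aq^{2\nu}.\tag{7}$$
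Here $\operatorname{sgn}0=0$ and
$$\mathcal E(y)=[y]^2+(A_L-yA_R)(A_L-y^{-1}A_R).$$
The series (7) converges for $x^{k+1}<|z|<x^{-k-1}$, and $\omega(z|a^{-1})=\omega(z^{-1}|a)$. Finally put $\ell(i)=iq^{2i}/(1-q^{2i})$ and
$$\kappa_j=\sum_{i\ge0}\{\ell(ri+j)+\ell(ri+r-j)-2\ell(ri+r)\}\qquad(1\le j\le k+1).$$

**Main Result.** *Let $1\le n\le k$ and $u_n(A)_{lm}=1$.*

*(i) The spontaneous polarization is*
$$\sum_{\epsilon=0}^n(n-2\epsilon)P^{(l,m)}_\epsilon=\Pi_m-\Pi_l.\tag{8}$$

*(ii) For every $N$, the function $G_N$ is holomorphic when all $|\zeta_i/\zeta_j|<x^{-k-1}$, and*
$$G_N=\mathcal P_N\big(A_L,A_R,\{\omega(\zeta_i/\zeta_j|a)\}_{i\ne j}\big)\,\chi.\tag{9}$$
*Here $\mathcal P_N$ is a polynomial independent of $k$, whose coefficients are matrices over $\mathbb Q(q,a,\zeta_1,\dots,\zeta_N)$. It is given by the finite recursion of Theorem 6. Each probability $P^{(l,m)}_\epsilon$ is the eigenvalue of $G_n^{lm}(1,q,\dots,q^{n-1})|_{a=1}$ on the symmetric tensor of weight $n-2\epsilon$.*

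*(iii) For $n=2$, put $j=\frac{l+m}2+1$ and $\Delta_j=\kappa_{j-1}-2\kappa_j+\kappa_{j+1}$. Then*
$$P_1^{(l,m)}=\frac{1+q^2}{1-q^2}\times\begin{cases}\Delta_j-2\kappa_1+\dfrac{2q^2}{1-q^2},&|l-m|=2,\\[2ex] -2\Delta_j+2\kappa_2-4\kappa_1+\dfrac{1+q^2}{1-q^2},&l=m.\end{cases}\tag{10}$$

*Remark 1.* For $k=2$, $n=1$, $(l,m)=(1,0)$, formula (8) becomes (2), which expands as $-1+2q^2+2q^4+\cdots$. The Main Result in the arXiv text of [8] expands as $-1+2q^2-2q^4+\cdots$, so it is not the value of (4). The two probabilities given there also add up to $1-2q^6+\cdots$ rather than $1$.

*Remark 2.* For $n\le2$, formulae (8) and (10) give the whole distribution. For $n\ge3$ the answer is a finite procedure. Put $\zeta_i=q^{i-1}a^{b_i}$ in (9), with generic integers $b_i$, and take the constant term in $\theta$. This expresses $P_\epsilon^{(l,m)}$ as a polynomial over $\mathbb Q(q)$ in derivatives of the characters and Laurent coefficients of $\omega$. No integral or multiple sum remains.

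## 3 Derivation

This section proves the Main Result.

### 3.1 Traces of Vertex Operators

We first establish convergence and the relations satisfied by $G_N$.

**Lemma 1.** *One can normalize the vertex operators so that $\Phi^*(\zeta)$ is the Hermitian adjoint of $\Phi(\zeta)$ for $|\zeta|=1$, and*
$$\sum_\epsilon\Phi^{m*}_{l,\epsilon}(\zeta)\Phi^l_{m',\epsilon}(\zeta)=\delta_{mm'},\qquad \sum_\epsilon\Phi^l_{m,\epsilon}(\zeta)\,q^{2D}\,\Phi^{m*}_{l,\epsilon}(\zeta)=\frac{Z_m}{Z_l}q^{2D}.\tag{11}$$
*The block of $\Phi_\epsilon(1)$ from degree $d$ to degree $d'$ has norm $O(x^{\max(d'-d,0)})$.*

*Proof.* The involution $e_i^\dagger=q^{-1}f_it_i$, $t_i^\dagger=t_i$ is compatible with $\Delta$, and $V_\zeta$ is unitary for $|\zeta|=1$. On each weight space of $V(\lambda_m)$, the contravariant form is a positive multiple of Kashiwara's form. It is therefore positive definite for small $|q|$ [17]. It cannot degenerate for $-1<q<0$, since the irreducible character does not depend on $q$ there [18]. So it is positive definite throughout.

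Put $\Phi_\epsilon(\zeta)=\zeta^D\Phi_\epsilon(1)\zeta^{-D}$ and $\Phi^*_\epsilon(\zeta)=\zeta^D\Phi_\epsilon(1)^\dagger\zeta^{-D}$. The pairing $v_\epsilon\otimes v_{\epsilon'}\mapsto\delta_{\epsilon+\epsilon',1}$ is $U$-linear on $V_{\zeta/x}\otimes V_\zeta$. By (V1), $\Phi^{m*}_{l,\epsilon}(\zeta)$ is thus a nonzero constant times $\Phi^m_{l,1-\epsilon}(\zeta/x)$.

The first sum in (11) converges by (V2) and is $U$-linear. It therefore vanishes for $m\ne m'$. For $m=m'$ it is a positive scalar, which we normalize to $1$.

The second sum is proportional to $\sum_\epsilon\Phi_\epsilon(\zeta)\Phi_{1-\epsilon}(x\zeta)q^{2D}$, hence to $q^{2D}$. Taking the trace at $\zeta=1$, where all terms are nonnegative, fixes the constant.

Finally, $\Phi(1)$ is an isometry. So both $\Phi_\epsilon(1)$ and $\Phi_\epsilon(1/x)$ are bounded, which gives the estimate. ∎

**Lemma 2.** *Regard $F=\operatorname{tr}\big(w^Da^h\Phi_{\epsilon_1}(\zeta_1)\cdots\Phi_{\epsilon_L}(\zeta_L)\big)$ as a series over the intermediate degrees, and put $\zeta_{i+L}=w\zeta_i$. It converges absolutely if $0<|w|<1$ and $|\zeta_j/\zeta_i|<x^{-k-1}$ for all $i<j$. The matrix elements of $\Phi(\zeta_1)\cdots\Phi(\zeta_L)$ converge absolutely under the same condition for $1\le i<j\le L$.*

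*Proof.* Let the degrees be $d_1,\dots,d_L$, with maximum $d_+$ and minimum $d_-$. The dimensions and the norm of $a^h$ grow subexponentially with the degree. By Lemma 1 the corresponding term is bounded by
$$e^{o(d_+)}\,x^{d_+-d_-}\prod_{i=1}^L|\zeta_{i+1}/\zeta_i|^{d_i}.$$
The product of the ratios is $w$. Hence $F$ converges in a neighbourhood of the closed chamber in which $|\zeta_i|$ is nonincreasing. Cyclicity and (V2) continue the vector of all components of $F$ meromorphically to all nonzero $\zeta_i$.

We claim that no hypersurface $\zeta_{i+1}/\zeta_i=c$ with $1<|c|<x^{-k-1}$ is polar. It is connected, so it suffices to check an open part. Choose the part where exchanging $\zeta_i$ and $\zeta_{i+1}$ gives strictly decreasing moduli. There $F$ is the exchange matrix applied to a convergent trace. In that trace, sum first over the degree between the two exchanged operators. Each resulting term, multiplied by the exchange matrix, is holomorphic across the hypersurface by (V2). By the maximum principle so is the sum.

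Now use induction on the number of inversions of the sequence $|\zeta_i|$ per period. Removing an adjacent inversion keeps the point in the stated domain. The exchange could create a pole only on a hypersurface just excluded. So $F$ is holomorphic in the domain.

This is a connected Reinhardt domain, and the defining series is the Laurent expansion of $F$. It therefore converges absolutely throughout. For matrix elements the proof is the same, without cyclicity. ∎

In particular (5) converges absolutely when all $|\zeta_i/\zeta_j|<x^{-k-1}$, and operator identities may be applied under the trace. Put $g=\operatorname{diag}(a,a^{-1})$.

**Lemma 3.** *In this domain the following hold.*

*(a) $\check R_{i,i+1}(\zeta_i/\zeta_{i+1})\,G_N(\dots,\zeta_i,\zeta_{i+1},\dots)=G_N(\dots,\zeta_{i+1},\zeta_i,\dots)\,\check R_{i,i+1}(\zeta_i/\zeta_{i+1})$.*

*(b) $\operatorname{tr}_1(g_1G_N)=A_LG_{N-1}$ and $\operatorname{tr}_NG_N=A_RG_{N-1}$.*

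*(c) $s^*G_N(\dots,\zeta,q\zeta,\dots)=G_{N-2}\,s^*$ and $G_N(\dots,q\zeta,\zeta,\dots)\,s=s\,G_{N-2}$.*

*(d) $G_N(\dots,\zeta,q\zeta,\dots,q^k\zeta)$ vanishes on $V^{\otimes(N-k-1)}\otimes S^{k+1}$.*

*Proof.* For $|\zeta_i|=1$, the matrix $\check R$ is unitary, and the $\Phi_\gamma$ with fixed ends are isometries with orthogonal ranges. The matrix of coefficients in (V2) is therefore unitary. This gives (a) on the torus, and then everywhere by continuation.

Part (b) follows from (11) and weight conservation.

For (c), consider the intertwiners $V(\lambda_l)\otimes V_\zeta\otimes V_{q\zeta}\to V(\lambda_m)$. Applying (V1) to the two composition factors bounds their dimension by $\delta_{lm}+u_2(A)_{lm}=(A^2)_{lm}$. Since $\Phi^*_\gamma\Phi_{\gamma'}=\delta_{\gamma\gamma'}$, the $\Phi^*_\gamma$ form a basis. Also $s^*\Phi_\gamma$ is a scalar, which vanishes unless $l=m$. Expanding $1\otimes s^*$ in this basis gives
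$$\sum_\gamma(s^*\Phi_\gamma)\,\Phi^*_\gamma=\delta_{lm}\,1\otimes s^*.\tag{12}$$
This proves the first relation in (c). The second follows from it and (a), because $R(q^{-1})\propto ss^*$.

Finally, a product of $k+1$ dual operators restricted to $S^{k+1}$ vanishes by (V1). This gives (d). ∎

Now take the arguments $1,q,\dots,q^{n-1}$. By (c), $G_n$ preserves $S^n$. The map $s^*$ identifies $(S^{n-1}\otimes V)/S^n$ with $S^{n-2}$. So (b) and (c) give
$$\operatorname{tr}_{S^n}G_n=A_R\operatorname{tr}_{S^{n-1}}G_{n-1}-\operatorname{tr}_{S^{n-2}}G_{n-2}.$$
The same argument applies to $V\otimes S^{n-1}$ with $g$ inserted. Hence
$$\operatorname{tr}_{S^n}G^{lm}_n=u_n(A)_{lm}\,\chi_l,\qquad \operatorname{tr}_{S^n}(g^{\otimes n}G_n^{lm})=u_n(A)_{lm}\,\chi_m.\tag{13}$$

By (V1), $\Phi^*_\gamma|_{S^n}$ is a constant $c_\gamma$ times the dual vertex operator of spin $\frac n2$. By (12), $\sum_\gamma c_\gamma\Phi_\gamma$ is killed by every $s^*_{i,i+1}$. It thus takes values in $V(\lambda_l)\otimes S^n$ and is a multiple of the vertex operator of spin $\frac n2$.

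So the eigenvalues of $G_n^{lm}$ on $S^n$ at $a=1$ are proportional to the traces in (4). Their sum is $1$ by (13). Hence (4) is well defined, and these eigenvalues are the $P_\epsilon^{(l,m)}$.

### 3.2 Difference Equation of Order $k$

In this subsection we turn Lemma 3(d) into an equation for a single line.

Fix $\xi_1,\dots,\xi_N$ on the unit circle with distinct squares. Assume $|a|=1$ and $a^{2r}\ne1$. Put $\mathcal H=\operatorname{End}(V^{\otimes N})$, and write $G_N$ for $G_N(\xi_1,\dots,\xi_N)$. We regard
$$G(\zeta)=G_{N+1}(\xi_1,\dots,\xi_N,\zeta),\qquad \mathcal R(\zeta)=R_{N+1,N}(\zeta/\xi_N)\cdots R_{N+1,1}(\zeta/\xi_1)$$
as $2\times2$ matrices in the last space. Define a $2\times2$ matrix $T$ of operators on $\mathcal H$ by
$$T_{ij}(\zeta)X=\sum_{b=0,1}g_{bb}\,(\mathcal R^{-1})_{bj}\,X\,\mathcal R_{ib},\qquad \mathsf t=T_{00}+T_{11}.$$
By Lemma 3(a), (b),
$$\operatorname{tr}G=A_RG_N,\qquad \operatorname{tr}(TG)=A_LG_N.\tag{14}$$
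The second relation remains true when there are further lines on the right.

For a $2\times2$ matrix write $\bar Y=\operatorname{tr}Y-Y$. From (3) we have $s^*R_{1j}(z)R_{2j}(qz)=[z][q^2z]s^*$. These scalars cancel between $\mathcal R$ and $\mathcal R^{-1}$. With subscripts denoting two auxiliary spaces, we get
$$s^*T_2(q\zeta)T_1(\zeta)=s^*,\qquad\text{equivalently}\qquad \bar T(q\zeta)T(\zeta)=1.\tag{15}$$
Define the operator $\mathcal S$ on matrix functions by $(\mathcal SY)(q\zeta)=-\overline{T(\zeta)Y(\zeta)}$.

**Proposition 4.** *For $x<|\zeta|<x^{-k-1}$,*
$$\sum_{i=0}^ku_i(A_L)\,u_{k-i}(A_R)\,(\mathcal S^{k-i}G)(q^k\zeta)=0.\tag{16}$$

For $k=1$ this is the reduced $q$-KZ equation.

*Proof. Step 1.* Let $\mathcal A$ be the graded algebra generated by the entries of a $2\times2$ matrix $M$, subject to $s^*M_1M_2$ being a multiple $\delta s^*$ of $s^*$. Thus $M$ is a Manin matrix. Evaluation on $M_1\cdots M_n$ identifies linear forms on $\mathcal A_n$ with operators on $V^{\otimes n}$ that preserve every $\ker s^*_{i,i+1}$. We call these operators admissible.

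Let $\mathcal C_n\subset\mathcal A_n$ be spanned by the matrix elements of $M_1\cdots M_n$ on $S^n$. It is the annihilator of the admissible operators that kill $S^n$. For $n\ge3$ we claim that
$$\mathcal C_{n-2}\delta\subset\mathcal C_{n-1}\mathcal A_1,\qquad \delta\,\mathcal C_{n-2}\subset\mathcal A_1\mathcal C_{n-1},\qquad \mathcal C_{n-1}\mathcal A_1\cap\mathcal A_1\mathcal C_{n-1}\subset\mathcal C_n.\tag{17}$$
The first two inclusions hold because $S^{n-2}$ is a quotient of $S^{n-1}\otimes V$ and of $V\otimes S^{n-1}$.

For the third, let $U$ act on $V_1\otimes V_q\otimes\cdots\otimes V_{q^{n-1}}$. It acts by admissible operators. The two quotients are nontrivial irreducible evaluation modules with different parameters. By the density theorem, some $b\in U$ acts as $0$ on the first and as $1$ on the second.

If an admissible $X$ kills $S^n$, then $Xb$ kills $S^{n-1}\otimes V$, and $X(1-b)$ kills $V\otimes S^{n-1}$. So $X$ annihilates the intersection, which proves (17).

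*Step 2.* Let $\mathcal B$ be any algebra. Suppose that $X_i\in\mathcal B\otimes\mathcal A_1$ satisfy $X_iX_{i+1}-\delta\in\mathcal B\otimes\mathcal C_2$. Let $H_{i,j}$ be the sum of all words obtained from $X_i\cdots X_j$ by replacing disjoint adjacent pairs by $-\delta$. Then
$$H_{i,j}=H_{i,j-1}X_j-H_{i,j-2}\,\delta=X_iH_{i+1,j}-\delta\,H_{i+2,j}.$$
By (17) and induction, $H_{i,j}\in\mathcal B\otimes\mathcal C_{j-i+1}$.

*Step 3.* Let $\mathcal B$ consist of the $2\times2$ matrices over $\operatorname{End}(\mathcal H)^{\rm op}$. Thus, in a product, the coefficient of the left factor acts first. Put $\mathcal S_i(Y)=-\overline{T(q^i\zeta)Y}$. Fix a matrix position, and let $\Psi_i$ be the entry of $\mathcal S_{k-1}\cdots\mathcal S_i(M)$ in that position. Set
$$X_i=\begin{pmatrix}\operatorname{tr}(T(q^i\zeta)M)&\Psi_i\\0&\operatorname{tr}M\end{pmatrix},\qquad 0\le i\le k.$$

The diagonal entries of $X_iX_{i+1}-\delta$ are traces over $S^2$, by (15). The corner entry is obtained by applying $\mathcal S_{k-1}\cdots\mathcal S_{i+1}$ to the matrix
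$$(\operatorname{tr}K)M-\bar K\operatorname{tr}M,\qquad K=T(q^i\zeta)M.$$
The first row of this matrix is
$$K_{00}M_{00}-K_{11}M_{11},\qquad (K_{00}M_{01}+K_{01}M_{00})+K_{11}M_{01}+K_{01}M_{11},$$
and the other two entries are obtained by $0\leftrightarrow1$. All are symmetric in the column indices of the two factors. So they are combinations of elements of $\mathcal C_2$, and Step 2 applies.

Evaluate the corner of $H_{0,k}$ on $G_{N+k+1}(\xi_1,\dots,\xi_N,\zeta,\dots,q^k\zeta)$. This is admissible in the last $k+1$ spaces by Lemma 3(c), and the value is $0$ by Lemma 3(d).

On the other hand, each $\delta$ removes two lines by Lemma 3(c). Each trace to the left of $\Psi_i$ gives $A_L$, and each trace to its right gives $A_R$. The words containing $\Psi_i$ therefore add up to the $i$-th term of (16). ∎

### 3.3 Solution of the Difference Equation

We now reduce (16) to an equation with constant coefficients.

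Put $(yf)(\zeta)=af(q\zeta)$. Let $\mathcal H_+\subset\mathcal H$ consist of the operators that raise the weight by $2$. By (3), the diagonal entries of $T$ are even in $\zeta$. The off-diagonal entries are odd and vanish at $0$ and $\infty$. On $\mathcal H_+$,
$$T(0)=\operatorname{diag}\big(aq,(aq)^{-1}\big),\qquad T(\infty)=\operatorname{diag}(a/q,\,q/a).$$
On operators of weight zero, $T(0)=g$.

**Lemma 5.** *There is a unique odd series $Q(\zeta)=\zeta+O(\zeta^3)$ with coefficients in $\operatorname{End}(\mathcal H_+)$ satisfying Baxter's equation*
$$(y+y^{-1})Q=Q\,\mathsf t.\tag{18}$$
*It is rational and is $O(\zeta^{-1})$ at infinity. Its poles are at most simple and lie at $\zeta=\pm\xi_j$.*

*Proof.* The coefficient of $\zeta^d$, $d\ge3$, is obtained from the earlier ones by dividing by $aq^d+(aq^d)^{-1}-aq-(aq)^{-1}$. This is nonzero and grows exponentially. So the series exists, is unique, and converges near $0$.

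Put $\mathsf t^{(n)}=\operatorname{tr}_{S^n}T_n(q^n\zeta)\cdots T_1(q\zeta)$. By (15), $\mathsf t^{(n+1)}=\mathsf t(q^{n+1}\zeta)\mathsf t^{(n)}-\mathsf t^{(n-1)}$. Iterating (18) then gives
$$Q=(y^nQ)\,\mathsf t^{(n)}-(y^{n+1}Q)\,\mathsf t^{(n-1)}.$$

By fusion [19], the restriction of $R_{1j}(qz)\cdots R_{nj}(q^nz)$ to $S^n\otimes V$ is a scalar times the spin $\frac n2$ L-operator. That operator is a Laurent polynomial, and its inverse is a Laurent polynomial divided by $[z][q^{n+1}z]$. The scalars cancel in $\mathsf t^{(n)}$. Letting $n\to\infty$ proves the statement about the poles.

Since $\mathsf t$ is bounded at infinity, (18) gives polynomial growth, so $Q$ is rational. Its degree $d$ at infinity satisfies $aq^d+(aq^d)^{-1}=a/q+q/a$. This forces $d=-1$. ∎

Thus $Q\prod_j[\zeta/\xi_j]$ is a Laurent polynomial, found from the first $N$ coefficients of (18).

Let $E_{ij}$ be the matrix units on $V$, and $E=E_{01}$. The operator
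$$C_j=\check R_{N-1,N}(\xi_j/\xi_N)\cdots\check R_{j,j+1}(\xi_j/\xi_{j+1})$$
moves the $j$-th line to position $N$. Let $G^{(j)}$ be $G_{N-1}$ with $\xi_j$ omitted. Define
$$Q_j=\lim_{\zeta\to\xi_j}[\zeta/\xi_j]Q(\zeta),\qquad c_j=Q_j\big(C_j^{-1}(G^{(j)}\otimes E)C_j\big),\qquad d_j=Q_j\big(G_NC_j^{-1}(1\otimes E)C_j\big).$$
Also put
$$\eta(z)=\frac{z^2+1}{2(z^2-1)},\qquad \eta_j=\eta(\zeta/\xi_j),\qquad \psi[Y]=(yQ)\,Y_{10}-Q\,(TY)_{10}.$$
By the *flip* of a formula we mean the formula obtained by exchanging $v_0\leftrightarrow v_1$ in all spaces and replacing $a$ by $a^{-1}$ in the coefficients.

**Theorem 6.** *We have*
$$\psi[G]=\sum_{j=1}^N\Big\{\big((y^{-1}-y)\eta_j+\omega(\zeta/\xi_j|a)\big)c_j-\big((A_L-yA_R)\eta_j\big)d_j\Big\}.\tag{19}$$
*The linear equations (14), (19) and the flip of (19) determine $G_{N+1}$ uniquely from $G_N$ and $G_{N-1}$.*

*Proof. Step 1: constant coefficients.* Suppose $\operatorname{tr}Y$ and $\operatorname{tr}(TY)$ are constant, and let $Y'=\mathcal SY$. By (15),
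$$(TY')(q\zeta)=\mathsf t(q\zeta)\,(TY)(\zeta)-Y(\zeta)-T(q\zeta)\operatorname{tr}(TY).$$
Together with (18) this gives
$$\operatorname{tr}Y'=-\operatorname{tr}(TY),\qquad \operatorname{tr}(TY')=-\operatorname{tr}Y,\qquad y\psi[Y']=\psi[Y]+y(QT_{10})\operatorname{tr}(TY).$$
Hence the linear expression
$$\Xi[Y]=(1-y^2)\psi[Y]+y(QT_{10})\operatorname{tr}(TY)-y^2(QT_{10})\operatorname{tr}Y$$
satisfies $y\,\Xi[\mathcal SY]=\Xi[Y]$.

Put $\mathcal N(y)=\sum_{i=0}^ku_i(A_L)u_i(A_R)y^i$ and $\phi=QT_{10}G_N$. Apply $\Xi$ to (16), and use $u_k(A)u_{k-i}(A)=u_i(A)$. For $x^{-1}<|\zeta|<x^{-k-1}$ we obtain
$$\mathcal N(y)\big\{(1-y^2)\psi[G]+y(A_L-yA_R)\phi\big\}=0.\tag{20}$$

*Step 2: residues.* In the annulus $x^{k+1}<|\zeta|<x^{-k-1}$, the functions $\psi[G]$ and $\phi$ are even. Their poles are at most simple and lie at $\pm q^i\xi_j$ with $i=0,\pm1$. Write
$$\operatorname{res}_if=\lim_{\zeta\to\xi_j}[\zeta/\xi_j](y^if)(\zeta).$$
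By the Yang–Baxter equation, $T$ and hence $Q$ are covariant under conjugation by $C_j$. By Lemma 3(a) we may therefore take $j=N$.

Let $F=ss^*$ act on the last two lines. Its entries $F_{bc}=\delta_{bc}-E_{cb}$ multiply as matrix units. At $\zeta=q\xi_j$, the residue of the last factor of $\mathcal R^{-1}$ is proportional to $F$. At $\zeta=\xi_j/q$, so is the first factor of $\mathcal R$. Therefore $T_{bc}X$ has the same residue as $\mathsf t(F_{bc}X)$ at the first point, and as $\mathsf t(XF_{bc})$ at the second. Equation (18) gives $\operatorname{res}_{\pm1}(Q\mathsf t)=Q_j$. Hence
$$\operatorname{res}_1(QT_{bc}X)=Q_j(F_{bc}X),\qquad \operatorname{res}_{-1}(QT_{bc}X)=Q_j(XF_{bc}).\tag{21}$$

At $\zeta=\xi_j$, the relation $R(1)=[q]P$ gives
$$T_{bc}(\xi_j)X=\tau(X)\otimes E_{cb},\qquad \tau(X)=\operatorname{tr}\big(T'(\xi_j)X\big).$$
Here $T'$ belongs to the first $N-1$ lines, and $X$ is viewed as a $2\times2$ matrix in space $N$. The map $\tau$ is onto, by (15), and (18) gives $Q_j\mathsf t(\xi_j)=0$. Hence $Q_j(X'\otimes1)=0$ for every $X'$ of weight $2$. Now
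$$EG_N+G_NE=\operatorname{tr}_N(G_N)\otimes E+\operatorname{tr}_N(EG_N)\otimes1,$$
so $Q_j(EG_N)=A_Rc_j-d_j$. Also $\tau(G_N)=A_LG^{(j)}$. Since $F_{10}=-E$, we find
$$\operatorname{res}_1\phi=d_j-A_Rc_j,\qquad \operatorname{res}_0\phi=A_Lc_j,\qquad \operatorname{res}_{-1}\phi=-d_j.$$

By Lemma 3(c), $FG(q\xi_j)=G(\xi_j/q)F=G^{(j)}\otimes F$. In particular $G_{10}E_{11}=G_{11}E-G^{(j)}\otimes E$ at $\zeta=\xi_j/q$. Using (14) and (21), we get
$$\begin{aligned}
\operatorname{res}_1\psi[G]&=-Q_j\big((FG)_{10}\big)=c_j,\\
\operatorname{res}_0\psi[G]&=-Q_j\Big(\sum_b\tau(G_{b0})\otimes E_{b1}\Big)=-A_Ld_j,\\
\operatorname{res}_{-1}\psi[G]&=Q_j(G_{00}E+G_{10}E_{11})=A_Rd_j-c_j.
\end{aligned}$$

The rational function $\phi$ vanishes at $0$ and $\infty$, and $\eta(0)=-\eta(\infty)$. Consequently
$$\phi=\sum_j\{(A_L-y^{-1}A_R)c_j+(y^{-1}-y)d_j\}\eta_j,$$
$$\psi[G]=\sum_j\{(y^{-1}-y)c_j-(A_L-yA_R)d_j\}\eta_j+\psi^\circ,$$
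where $\psi^\circ=\sum_\nu\psi_\nu\zeta^{2\nu}$ is holomorphic in the annulus.

*Step 3: Laurent coefficients.* Insert these expressions in (20). The terms with $d_j$ cancel, leaving
$$\mathcal N(y)\Big\{(1-y^2)\psi^\circ+y\,\mathcal E(y)\sum_jc_j\eta_j\Big\}=0.$$
The generating function of products of Chebyshev polynomials is
$$\sum_{i\ge0}u_i(A_L)u_i(A_R)y^i=\frac{1-y^2}{y^2\mathcal E(y)}.$$
Since $u_{k+1}(A)=0$ and $u_{i+r}(A)=-u_k(A)u_i(A)$, it follows that
$$y^2\mathcal E(y)\mathcal N(y)=(1-y^2)(1-\sigma y^r).\tag{22}$$

The operator $y$ multiplies $\zeta^{2\nu}$ by $y_\nu$, and $y_\nu^{2r}\ne1$. We may therefore cancel $1-y^2$ on Laurent coefficients:
$$\mathcal N(y)\psi^\circ=-(y^{-1}-\sigma y^{r-1})\sum_jc_j\eta_j.$$
In the region of (20), the first term on the right is expanded by $\eta=\frac12+\sum_{\nu<0}z^{2\nu}$. The second is expanded by $\eta=-\frac12-\sum_{\nu>0}z^{2\nu}$. Thus
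$$\mathcal N(y_\nu)\psi_\nu=-\frac{(1-\operatorname{sgn}\nu)+\sigma y_\nu^r(1+\operatorname{sgn}\nu)}{2y_\nu}\sum_jc_j\xi_j^{-2\nu}.$$
Inverting $\mathcal N(y_\nu)$ by (22) gives $\psi^\circ=\sum_j\omega(\zeta/\xi_j|a)c_j$. This is (19). The relations of Lemma 3 are invariant under the flip, so the flip of (19) also holds.

*Step 4: uniqueness.* Divide (19) and its flip by $\zeta$. At $\zeta=0$, the left sides of the four equations become the linear map sending a matrix $Y$ of total weight zero to
$$\big(Y_{00}+Y_{11},\ \ aY_{00}+a^{-1}Y_{11},\ \ [qa]Y_{10},\ \ [q/a]Y_{01}\big).$$
This map is invertible. So the system is invertible over the field of rational functions. ∎

The matrix of this system does not involve $k$, $A_L$ or $A_R$. Induction from $G_0=\chi$ gives (9) for the parameters fixed in Section 3.2, and analytic continuation gives it in general. With Section 3.1, this proves part (ii).

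### 3.4 Explicit Formulae

It remains to prove (i), (2) and (iii).

The Weyl–Kac formula gives
$$Z_m\chi_m=\frac{\sum_{i\in\mathbb Z}(-1)^iq^{ri(i-1)+2(m+1)i}\,a^{(-1)^i(m+1+ri-r/2)}}{\sum_{i\in\mathbb Z}(-1)^iq^{2i^2}a^{2i}}.$$
The denominator is even in $\theta$. Denote derivatives at $\theta=0$ by primes. The triple product identity yields
$$\chi_m'=\Pi_m,\qquad \chi''_m=\big(m+1-\tfrac r2\big)^2-2r\kappa_{m+1}+\text{const},\tag{23}$$
with a constant independent of $m$. For the second formula, note that $(m+1+ri-\frac r2)^2-(m+1-\frac r2)^2$ is $r$ times the exponent of $q$.

Subtract the two relations (13) and differentiate at $\theta=0$. The derivatives of $G_n$ cancel, and we obtain (8).

For $k=2$ we have $\Pi_1=0$. Jacobi's identity $\sum_i(1-4i)q^{4i^2-2i}=(q^2;q^2)_\infty^3$ gives
$$\Pi_0=-\frac{(q^2;q^2)^3_\infty}{(q^2;q^4)_\infty(q^8;q^8)_\infty}=-\frac{(q^2;q^2)_\infty^2}{(-q^4;q^4)_\infty}.$$
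This proves (2).

For (iii), take $N=1$ and $z=\zeta/\xi_1$. Then $Q$ is proportional to $1/[z]$. Write $G_1=\operatorname{diag}(p_0,p_1)$. Let $p_{00},p_{01},p_{10},p_{11}$ be the diagonal entries of $G_2(\xi_1,\zeta)$, and put $G_{10}=\beta E_{01}$, $G_{01}=\tilde\beta E_{10}$. Lemma 3(b) gives
$$[a]p_0=(A_L-a^{-1}A_R)\chi,\qquad A_Rp_0=p_{00}+p_{01},\qquad A_Lp_0=ap_{00}+a^{-1}p_{10},\tag{24}$$
together with the flips. Equation (19) reads
$$\begin{aligned}&\frac a{[qz]}\Big(\beta-\frac{[q]}{[z]}p_{00}\Big)-\frac{a^{-1}}{[z/q]}\Big(\beta-\frac{[q]}{[z]}p_{10}\Big)\\&\qquad=\{a^{-1}\eta(z/q)-a\eta(qz)+\omega(z|a)\}\chi-\{\eta(z)A_L-a\eta(qz)A_R\}p_0.\end{aligned}\tag{25}$$

By Lemma 3(a), $p_{00}$ is invariant under $z\to1/z$. By (24), so are $p_{01}$ and $p_{10}$. Put $b=p_{01}-p_{10}$. The middle block of Lemma 3(a) then gives $[q](\tilde\beta-\beta)=[z]b$.

At $z=q$, Lemma 3(c) gives $\beta=p_{10}-\chi$ and $\tilde\beta=p_{01}-\chi$. The eigenvalue on the symmetric tensor of weight zero is $B=p_{01}+p_{10}-\chi$.

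Multiply (25) by $a$ and subtract the flip of the result. The pole at $z=q$ cancels. At $z=q$, using (24), we get
$$(q+q^{-1})^2[a]^2b+[q]^2[a^2](B-\chi)=-2[q^2]\,\Sigma\chi,$$
where
$$\Sigma=\sum_{\nu\in\mathbb Z}\mathcal E(y_\nu)\Big(\frac{1+\sigma y^r_\nu}{1-\sigma y_\nu^r}-\operatorname{sgn}\nu\Big).$$
Computing $ap_{01}-a^{-1}p_{10}$ from (24) gives a second relation,
$$[a^2]b+[a]^2(B-\chi)=-2\mathcal E(a)\chi.$$
Eliminating $b$, we obtain
$$2[qa][q/a](B-\chi)=\Big\{(q+q^{-1})^2\mathcal E(a)-[q^2]\frac{a+a^{-1}}{a-a^{-1}}\,\Sigma\Big\}\chi.\tag{26}$$

Now let $\theta\to0$. We have
$$\mathcal E(a)=(A_L-A_R)^2+\theta^2(4-A_LA_R)+O(\theta^4).$$
The diagram symmetry gives $\sigma\chi(\theta)=\chi(-\theta)$. Hence the term $\nu=0$ of $\theta^{-1}\Sigma\chi$ tends to
$$-\frac1r\big\{(A_L-A_R)^2\chi''+2(4-A^2)\big\}.$$
On the identity matrix, $\sigma=1$ and $\mathcal E(y)=(y^2+y^{-2}-2)-A^2(y+y^{-1}-2)$. Pairing $\nu$ with $-\nu$, the remaining terms tend to $4L_2-4A^2L_1$, where
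$$L_j=\sum_{\nu\ge1}y\frac{d}{dy}\left.\frac{(y^j+y^{-j}-2)\,y^r}{1-y^r}\right|_{y=q^{2\nu}}=\kappa_j-\ell(j).$$
Therefore
$$B|_{a=1}=1+\frac{1+q^2}{1-q^2}\Big\{-\frac{(A_L-A_R)^2\chi''}{2r}-\frac{4-A^2}r+2L_2-2A^2L_1\Big\}.$$

We evaluate the $(l,m)$ entry by (23):

- For $|l-m|=2$, the entry of $(A_L-A_R)^2\chi''$ is $2-2r\Delta_j$, and $(A^2)_{lm}=1$.
- For $1\le l=m\le k-1$, it is $-4+4r\Delta_j$, and $(A^2)_{lm}=2$.

Substituting these values gives (10). The proof of the Main Result is complete.
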